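\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\W{\mathbf W}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cN{\mathcal N}
\def\cV{\mathcal V}
\def\Var{\operatorname{Var}}
\def\Inf{\operatorname{Inf}}
\def\Id{\mathrm{Id}}
\def\ii{\mathrm{i}}
\def\dcv{\stackrel{\mathcal D}{\longrightarrow}}
\def\pcv{\stackrel{P}{\longrightarrow}}

\begin{document}

\title{\bf Conditional and Marginal Likelihood Inference With an Arbitrary Number of Nuisance Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
Likelihood theory for regression with many predictors usually assumes that the number of parameters is small relative to the sample size, or that the design is Gaussian. We show that neither assumption is needed when the nuisance parameters are removed by conditioning or by invariance and the response law is smooth and self-decomposable. Examples, with known shape parameters, are gamma and inverse Gaussian regression with the canonical link, gamma and Weibull regression with the log link, and linear regression with logistic errors. For any design and any number of parameters below the sample size, the likelihood is locally asymptotically normal, its maximizer is efficient, and the Wilks phenomenon holds, provided no single observation carries a fixed share of the information. This condition is verified for the generalized varying coefficient partially linear model with sub-Gaussian predictors whose number is proportional to the sample size. The proofs rest on a central limit theorem under arbitrarily many linear constraints. An example shows that the results are false for binary responses.
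\end{quotation}

{\em Short Title}: Dimension-free Wilks phenomenon.

{\em AMS subject classifications}. Primary 62F12, 62J12; secondary 60F05, 62G08.

{\em Key words and phrases}. Conditional likelihood, Pitman estimator, incidental parameters, high dimensionality, varying coefficients, self-decomposability.

\section{Introduction}

Regression models are often fitted with a number of predictors comparable to the sample size $n$, although only a few coefficients are of interest. A flexible example is the generalized varying coefficient partially linear model (GVCPLM), in which the law of a response $Y$ depends on the covariates through
\begin{equation}\label{gv}
\eta=X^T\alpha(U)+Z^T\beta,\qquad X\in\R^q,\quad Z\in\R^{p_n}.
\end{equation}
Lam and Fan (2008) raised three questions about this model when $p_n\to\infty$. Is the likelihood estimator still efficient? Does the likelihood ratio statistic still have a chi-square limit free of the nuisance parameters, which is the Wilks phenomenon? Can the covariance of the estimator be estimated? They answered all three for the profile likelihood when $p_n^5/n\to0$. This paper shows that, for a class of continuous responses, the answers remain positive with no growth condition at all, once profiling is replaced by an exact elimination of the nuisance parameters.

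\subsection{A motivating example}\label{ex}

Take $g$ groups of $r$ exponential observations. Let the log mean in group $j$ be $\theta+\gamma_j$, where $\sum_j\gamma_j=0$. The profile likelihood estimator of $\theta$ is the average of the log group means. Its bias is about $-1/(2r)$ and its standard deviation is about $(gr)^{-1/2}$. The usual test therefore has the wrong level as soon as the number of parameters is of order $\sqrt n$.

The remedy is classical. Integrating the likelihood over the $\gamma_j$ leaves the density of an average of $g$ independent log-gamma variables. This is approximately normal for large $g$, however small $r$ is. The argument depends entirely on the independence of the groups. With a general design matrix the integral does not factorize. When its dimension is proportional to $n$, the linear predictors cannot be estimated consistently, so the usual expansion of the integrand is unavailable.

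\subsection{Goals of the paper}

The theory of Huber (1973), Portnoy (1985) and Mammen (1989) requires the dimension to be of smaller order than $n$. So does the work of Sartori (2003) and Tang and Reid (2020) on modified profile likelihoods. For generalized partially linear models, Zhang et al.\ (2026) assume $p_n^2\log n/n\to0$.

With proportional dimension, exact asymptotics are known for Gaussian and related designs (El Karoui et al., 2013; Donoho and Montanari, 2016; S\'aenz and Sur, 2026). The ordinary likelihood ratio then needs rescaling (Sur, Chen and Cand\`es, 2019). Lei, Bickel and El Karoui (2018) and Louart (2026) allow wider classes of designs and prove normality of strongly convex M-estimators about their expectations.

Conditional likelihood with many nuisance parameters has been understood for independent strata since Andersen (1970). For the likelihood of a maximal invariant, Moreira (2009) noted that the asymptotic theory is open when that likelihood does not factorize.

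Our first goal is to supply this theory for regression, with no structure imposed on the design. The second is to apply it to (\ref{gv}) with $p_n$ proportional to $n$. Both follow from Theorem \ref{clt}, a conditional central limit theorem in which the number and the geometry of the constraints are arbitrary. Results of this type under few constraints are given by Holst (1981), Dey and Terlov (2023) and Gamboa and Venker (2025).

The proof uses self-decomposability to show that the conditional score is noise stable, in the sense of Benjamini, Kalai and Schramm (1999), uniformly over designs. Kagan et al.\ (2013) used self-decomposability in a related way to compare variances of Pitman estimators. Stable functions are then represented on a Gaussian space. This representation, Lemma \ref{gauss}, is a version of the structure theorems of De and Servedio (2014) and Herry, Malicet and Poly (2024); see also Assaad (2026). The main new step shows that the conditional expectation becomes linear on that space.

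The results have limits. They require a fully specified continuous likelihood, whereas Lam and Fan work with a quasi-likelihood, and they give no rate of convergence. Proposition \ref{bin} shows that they do not extend to logistic regression with binary responses.

Section \ref{main} states the results and Section \ref{comp} comments on computation. The proofs are in Section \ref{proofs}, with calculations for particular families in the appendix.

\section{Properties of conditional and marginal likelihood inference}\label{main}

Let $Y_1,\dots,Y_n$ be independent, with linear predictors
$$(\eta_1,\dots,\eta_n)^T=\W_1\theta+\W_2\gamma .$$
The parameter of interest $\theta$ has fixed dimension $l$ and true value $\theta_0$. The design $\W=(\W_1,\W_2)$ is any deterministic matrix of full column rank. The design and the parameters may change with $n$. We consider two models.

\medskip
\noindent{\bf Model C (canonical).} $Y_i$ has density $f_{\eta_i}(y)=e^{\eta_iy-b(\eta_i)}f(y)$. Put $S_n=\W_1^TY$ and $\cG_n=\sigma(\W_2^TY)$. Let $\ell_n(\theta)$ be the conditional log-likelihood given $\cG_n$. It does not involve $\gamma$.

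\medskip
\noindent{\bf Model L (location).} $Y_i=\eta_i+\xi_i$, where the $\xi_i$ have a known density $f$. Let $S_n$ be the error of the least squares estimator of $\theta$, and let $\cG_n$ be generated by the least squares residuals. Let
$$\ell_n(\theta)=\log\int\prod_{i=1}^n f\{Y_i-(\W_1\theta+\W_2\gamma)_i\}\,d\gamma .$$
This is the log-likelihood of the maximal invariant under translations of $\gamma$.

\medskip
In both models set $R_n=S_n-E(S_n\mid\cG_n)$. In Model C this is the conditional score, and we define
$$I_n=\Var(R_n),\qquad \Delta_n=I_n^{-1/2}R_n .$$
In Model L it is the error of the Pitman estimator, and we define
$$I_n=\Var(R_n)^{-1},\qquad \Delta_n=I_n^{1/2}R_n .$$

Regularity Conditions (A)--(C) in Section \ref{proofs} concern only the law of one response. By Lemma \ref{fam} they hold in the following cases.
\begin{itemize}
\item Model C with inverse Gaussian responses, or gamma responses of shape greater than 2.
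\item Model L with log-gamma errors. On the log scale this includes gamma regression of any shape with the log link, and exponential and Weibull regression.
\item Model L with errors from an infinite-dimensional class containing the logistic, hyperbolic secant and normal inverse Gaussian laws.
\end{itemize}
Log-concavity is not assumed.

The only assumption on the design is Condition (D). Writing $I_{n,-i}$ for the information after observation $i$ is deleted, it requires
\begin{equation}\label{lind}
\max_{i\le n}\|\Id-I_n^{-1/2}I_{n,-i}I_n^{-1/2}\|\to0 .
\end{equation}
Let $\tilde\W_1$ be the residual of $\W_1$ after projection on $\W_2$, and let $h_i'$ be the leverages of $\W_2$. For normal responses and $l=1$, the left side of (\ref{lind}) equals $\max_i\tilde W_{1i}^2/\{(1-h_i')|\tilde\W_1|^2\}$. Thus (\ref{lind}) is a deletion form of the Lindeberg condition for least squares.

\subsection{Asymptotic normality and efficiency of $\hat\theta_n$}

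\begin{theorem}\label{lan}
\emph{(Asymptotic normality).} Under Conditions (A)--(D), the conditional law of $\Delta_n$ given $\cG_n$ converges weakly in probability to $N(0,\Id)$. Uniformly for bounded $t$,
$$\ell_n(\theta_0+I_n^{-1/2}t)-\ell_n(\theta_0)=t^T\Delta_n-|t|^2/2+o_P(1).$$
With probability tending to one, $\ell_n$ has a global maximizer $\hat\theta_n$, and
$$I_n^{1/2}(\hat\theta_n-\theta_0)=\Delta_n+o_P(1).$$
Moreover $C^{-1}\tilde\W_1^T\tilde\W_1\preceq I_n\preceq C\,\tilde\W_1^T\tilde\W_1$, with $C$ independent of the design.
\end{theorem}

The estimator therefore has no asymptotic bias, and it converges at the rate of least squares in the normal linear model. Classical finite-sample bounds show that its covariance cannot be improved.

\begin{theorem}\label{eff}
\emph{(Efficiency).} Assume Conditions (A)--(D). In Model C, every estimator that is unbiased near the true parameter has covariance at least $I_n^{-1}$. In Model L, for every bounded continuous bowl-shaped loss $L$,
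$$\inf_{\tilde\theta}\sup_{\theta,\gamma}E\,L\{I_n^{1/2}(\tilde\theta-\theta)\}\to E\,L\{N(0,\Id)\},$$
where the infimum is over all estimators. The maximum risk of $\hat\theta_n$ has the same limit.
\end{theorem}

\subsection{Likelihood ratio test}

To test $H_0:\theta=\theta_1$, use $T_n=2\{\sup_\theta\ell_n(\theta)-\ell_n(\theta_1)\}$. Every linear hypothesis of rank $l$ has this form after a change of basis.

\begin{theorem}\label{wilks}
Assume Conditions (A)--(D). Under $H_0$,
$$T_n\dcv\chi^2_l .$$
If instead $I_n^{1/2}(\theta_1-\theta_0)\to t$, the limit is noncentral chi-square with noncentrality $|t|^2$.
\end{theorem}

No rescaling appears, whatever the ratio of dimension to sample size.

\subsection{Consistency of the covariance formula}

In Model C let $\hat\Sigma_n=\{-\nabla^2\ell_n(\hat\theta_n)\}^{-1}$. In Model L let $\hat\Sigma_n$ be the covariance matrix of the density proportional to $e^{\ell_n}$.

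\begin{theorem}\label{cov}
Under Conditions (A)--(D), $I_n^{1/2}\hat\Sigma_nI_n^{1/2}\pcv\Id$.
\end{theorem}

\subsection{Admissible designs and the GVCPLM}

For model (\ref{gv}), let $\theta=A_n\beta$, where $A_n$ is $l\times p_n$ and $A_nA_n^T=\Id$. Divide $[0,1]$ into $J_n$ equal cells, and let $B(u)$ be the vector of cell indicators. Form $\ell_n$ as though $\alpha$ were constant on each cell. Up to an orthogonal change of basis, the rows of $\W$ are then
$$w_i=(Z_i,\ J_n^{1/2}X_i\otimes B(U_i)).$$
Condition (E) asks for sub-Gaussian covariates and smoothness of $\alpha$ above $1/2$. Condition (F) bounds the smallest eigenvalue of the Gram matrix from below.

\begin{theorem}\label{design}
Assume Conditions (A)--(C).

(a) Condition (D) holds for all deterministic designs whose maximal leverage tends to zero.

(b) In model (\ref{gv}), under Conditions (E) and (F), $\hat\Sigma_n=O_P(1/n)$ and
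$$\hat\Sigma_n^{-1/2}(\hat\theta_n-A_n\beta)\dcv N(0,\Id).$$
Under $H_0$, $T_n\dcv\chi^2_l$.
\end{theorem}

The condition in (a) is Huber's condition for least squares. Part (b) allows $p_n$ proportional to $n$. It requires no sparsity, no independence among the coordinates of $Z$, and no knowledge of their distribution.

\subsection{The underlying limit theorem}

For a function $F$ of independent variables $\xi_1,\dots,\xi_n$, let $\Inf_i(F)=E\Var(F\mid\xi_j,\ j\ne i)$.

\begin{theorem}\label{clt}
Let $\xi=(\xi_{n1},\dots,\xi_{nn})$ have independent coordinates, with laws in a family satisfying (A)--(C). Let $\cG_n$ be generated by an arbitrary collection of linear functions of $\xi$, let $S_n$ be another linear function, and put $R_n=S_n-E(S_n\mid\cG_n)$. If
$$ER_n^2=1\quad\text{and}\quad\max_i\Inf_i(R_n)\to0,$$
then the conditional law of $R_n$ given $\cG_n$ converges weakly in probability to $N(0,1)$.
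\end{theorem}

For discrete responses, linear constraints can confine a statistic to a lattice whose span is comparable to its standard deviation.

\begin{proposition}\label{bin}
In the layout of Section \ref{ex} with $g=r\to\infty$, let the responses be binary with logit $\theta+\gamma_j$. When $\theta=\gamma_j=0$, the conditional likelihood ratio statistic for $\theta=0$ converges in law to
$$Z^2+2\log\{\vartheta(Z/2)/\vartheta(0)\},\qquad \vartheta(x)=\sum_{k\in\mathbb Z}e^{-2(k+x)^2},\quad Z\sim N(0,1).$$
This is almost surely smaller than $Z^2$, although all leverages tend to zero.
\end{proposition}

\section{Computation of the estimates}\label{comp}

In Model C, $\ell_n$ is concave, with gradient $S_n-E_\theta(S_n\mid\cG_n)$ and Hessian $-\Var_\theta(S_n\mid\cG_n)$. In Model L, the density proportional to $e^{\ell_n}$ has mean $\theta_0+R_n$, which is asymptotically equivalent to $\hat\theta_n$ by Theorem \ref{lan}. In both cases the estimate and its covariance require only first and second moments of an explicit density. For the gamma, log-gamma and logistic laws this density is log-concave, so the polynomial-time samplers of Lov\'asz and Vempala (2007) apply.

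\section{Technical proofs}\label{proofs}

In Model C let $\xi=Y$, and let $\Omega$ be a fixed compact interval that contains all $\eta_i$ and lies in the interior of the natural parameter space. In Model L let $\xi$ be the error vector, and let the family $\{f_\eta:\eta\in\Omega\}$ consist of $f$ alone. Write $\rho_\eta=-f_\eta'/f_\eta$. In (A)--(C), $\xi$ denotes one variable with density $f_\eta$.

\medskip
\noindent{\bf Regularity Conditions:}
\begin{itemize}
\item[(A)] The map $\eta\mapsto\sqrt{f_\eta}$ is continuous into the Sobolev space $W^{1,2}(\R)$, and $\sup_\eta Ee^{\epsilon|\xi|}<\infty$ for some $\epsilon>0$. In Model L, $\rho(\xi)$ has moments of all orders.

\item[(B)] Each law is self-decomposable: for $0<c<1$ there is a variable $\xi'$, independent of $\xi$, such that $\tilde\xi=c\xi+\xi'$ has density $f_\eta$. The law of $\xi'$ is continuous in $\eta$ in total variation. If $g\in L^2(f_\eta)$ and $E\{g(\tilde\xi)\mid\xi'\}=0$, then $g=0$.

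\item[(C)] One of the following holds.

(C1) $\xi'$ has a density $f_{\eta,c}$, and
$$\kappa_{\eta,c}(x,y)=\{f_\eta(x)/f_\eta(y)\}^{1/2}f_{\eta,c}(y-cx)$$
belongs to $L^2(\R^2)$. In this space it is continuous in $\eta$, and locally Lipschitz in $c$ uniformly in $\eta$.

(C2) The laws are gamma with a common shape $k>2$.

\item[(D)] $\W$ keeps full column rank when any row is deleted, and (\ref{lind}) holds.

\item[(E)] The $(U_i,X_i,Z_i)$ are i.i.d., $U\in[0,1]$, $X$ is bounded, and $E\exp\{(u^TZ)^2/C\}\le2$ for all unit vectors $u$. The function $\alpha$ is H\"older of order $s\in(1/2,1]$, with $J_n=o(n)$ and $nJ_n^{-2s}\to0$. In Model C, the predictor (\ref{gv}) lies in a fixed compact subset of the interior of $\Omega$.

\item[(F)] With probability tending to one, $\min_i\lambda_{\min}(\sum_{j\ne i}w_jw_j^T)\ge n/C$.
\end{itemize}

Condition (F) is compatible with every ratio $\limsup p_n/n<1$. For example, suppose that $U$ is uniform, $E(XX^T\mid U)$ is uniformly positive definite, and $J_n\log n=o(n)$. Let $Z$ be centered normal with well-conditioned covariance, independent of $(U,X)$. Then (F) follows by projecting out the $o(n)$ columns that represent $\alpha$ and applying the standard singular value bounds for Gaussian matrices.

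We write $\|\cdot\|$ for $L^2$ and operator norms and $|\cdot|$ for the Euclidean norm, and often omit $n$. The $\sigma$-field $\cG$ consists of the events invariant under translation by a subspace $\cV\subset\R^n$. This is $\ker\W_2^T$ in Model C and the column space of $\W$ in Model L. Put $\Pi=E(\cdot\mid\cG)$ and $\rho=(\rho_{\eta_i}(\xi_i))_i$. A \emph{normalized residual} is a variable $R=S-\Pi S$, with $S$ affine in $\xi$ and $\|R\|=1$. Under (C2), rescaling the coordinates lets us assume unit scale in Lemma \ref{stab} and Theorem \ref{clt}.

For $c=e^{-t}$, apply (B) independently in each coordinate and define the Markov semigroup
$$Q_tF(\xi)=E\{F(c\xi+\xi')\mid\xi\}.$$
It is a tensor product of one-coordinate operators. Let $\lambda_t$ be the supremum over $\eta$ of their norms on functions of mean zero. Let $\pi_N$ be the orthogonal projection onto polynomials of degree at most $N$. We use the following observation repeatedly:
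\begin{equation}\label{key}
\text{if $F$ is $\cG$-measurable, then $F(c\xi+\xi')$ is $\cG\vee\sigma(\xi')$-measurable.}
\end{equation}

Two lemmas precede the proof of Theorem \ref{clt}. The first approximates $R$ by polynomials, uniformly over all designs. The second represents limits of polynomials on a Gaussian space.

\begin{lemma}\label{stab}
Under Conditions (A)--(C), the following hold uniformly in $n$, the $\eta_i$, $\cV$ and the normalized residual $R$.

(i) One can take $S=v^T(\xi-E\xi)$ with $|v|\le C$ and $v_i^2\le C\Inf_i(R)$. In particular, each moment of $R$ is bounded.

(ii) $\|R-Q_tR\|^2$ and $\|R-Q_t^*R\|^2$ are at most $2(1-e^{-t})$.

(iii) $\lambda_t<1$ for $t>0$.

(iv) $\|R-\pi_NR\|\to0$ as $N\to\infty$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{stab}.} (i) Suppose $R$ comes from $S=v_0^T\xi$, and put $v=E(R\rho)$. For $e\in\cV$, integration by parts gives $\Pi(e^T\rho)=0$, and hence
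\begin{equation}\label{ibp}
e^Tv=E(S\,e^T\rho)=e^Tv_0 .
\end{equation}
So $(v-v_0)^T\xi$ is $\cG$-measurable, and $v$ may replace $v_0$. The $\rho_i$ are independent and centered, with bounded variances. The two bounds follow from the Bessel and Cauchy--Schwarz inequalities.

(ii) By (\ref{key}), $R(\tilde\xi)-cR(\xi)$ is $\cG\vee\sigma(\xi')$-measurable, and so is orthogonal to $R(\xi)$. Thus $\langle R,Q_tR\rangle=c$, which gives (ii).

We prove (iii) and (iv) under (C1). The gamma case is in Lemma \ref{gam}.

(iii) The one-coordinate operator is unitarily equivalent to the integral operator with kernel $\kappa_{\eta,c}$. It is therefore compact, with norm continuous in $\eta$. If its norm on centered functions were 1, some centered $g\ne0$ would satisfy $g(\tilde\xi)=Q_tg(\xi)$ almost surely. Then $E\{g(\tilde\xi)\mid\xi'\}=0$, contrary to (B). Compactness of $\Omega$ gives (iii).

(iv) Polynomials are dense in $L^2(f_\eta)$ by (A). By compactness and Dini's theorem, in one coordinate $\epsilon_N=\sup_\eta\|(1-\pi_N)Q_t\|\to0$. The Hoeffding components of $Q_tR$ of order greater than $d$ have total norm at most $\lambda_t^d$. On the other components, applying $\pi_N$ in each coordinate causes an error of at most $d\epsilon_N$, and leaves a polynomial of degree at most $dN$. Hence
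$$\|R-\pi_{dN}R\|\le(2t)^{1/2}+\lambda_t^d+d\epsilon_N .$$
Choose $t$, then $d$, then $N$. $\square$

\medskip
Fix a free ultrafilter on the integers. Until the end of the proof of Theorem \ref{clt}, limits in $n$ are taken along it. Since it is arbitrary, this suffices to prove ordinary convergence.

Consider an array of independent \emph{sites} $\omega_i$, which are the $\xi_i$, the $\xi_i'$, or the pairs $(\xi_i,\xi_i')$. The $L^2$-bounded sequences $F=(F_n(\omega))$, modulo null sequences, form a Hilbert space with inner product $\lim EF_nF_n'$. Let $\cH$ be the closed subspace defined by
$$\lim_n\max_i\Inf_i(F_n)=0,\qquad \lim_{N\to\infty}\lim_n\|F_n-\pi_NF_n\|=0 .$$
Call an element of $\cH$ \emph{polynomial} if it has bounded degree. These elements are dense, because $\pi_N$ does not increase influences. By compactness of $\Omega$, all $L^r$ norms are uniformly equivalent on one-site polynomials of a given degree. Hypercontractivity extends this to polynomials in all sites. In particular, the polynomial elements form an algebra.

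A \emph{site map} is a tensor product of one-site $L^2$ contractions that preserve constants and expectations. We also require that the images of one-site polynomials of bounded degree and norm can be approximated by polynomials, uniformly in $\eta$.

We use standard facts on Gaussian Hilbert spaces from Janson (1997). In particular, the second quantization of a contraction $A$ sends the Wick product $\phi_1\diamond\cdots\diamond\phi_r$ to $A\phi_1\diamond\cdots\diamond A\phi_r$.

\begin{lemma}\label{gauss}
There is a closed subspace $K\subset\cH$, containing the centered linear elements, with the following properties.

(i) The elements of $K$ are asymptotically jointly normal, and $\cH$ is isometric to the $L^2$ space generated by the Gaussian Hilbert space $K$. The isometry preserves limiting joint laws.

(ii) Every site map sends $K$ into the corresponding space of the target array, and acts on $\cH$ as the second quantization of this restriction.
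\end{lemma}

\noindent{\bf Proof of Lemma \ref{gauss}.} The Hoeffding decomposition gives $\cH=\bigoplus_d\cH_d$. An element of $\cH_d$ has the form
$$[g]=\sum_{i_1,\dots,i_d\ \rm distinct}g_{i_1\cdots i_d}(\omega_{i_1},\dots,\omega_{i_d}).$$
Here $g$ is a symmetric $d$-tensor over the direct sum of the centered one-site spaces, it vanishes when two sites coincide, and $\|[g]\|^2=d!\|g\|^2$. Define $[g]\diamond[h]=[g\otimes h]$, discarding terms with a repeated site. This product is associative, and is bounded from $\cH_r\times\cH_{d-r}$ to $\cH_d$.

Let $\|g\|_*$ be the maximum over $0<r<d$ of the norm of $g$ as an operator from $(d-r)$-tensors to $r$-tensors. Let $K_1=\cH_1$, let $K_d=\{[g]\in\cH_d:\lim\|g\|_*=0\}$ for $d\ge2$, and put $K=\bigoplus_{d\ge1}K_d$. Truncating the degree at each site shows that polynomial elements are dense in $K$.

We use two published results. By Mossel, O'Donnell and Oleszkiewicz (2010), a multilinear polynomial of bounded degree and vanishing influences, in uniformly hypercontractive orthonormal systems, keeps its limit law when the systems are replaced by independent standard normal variables. This turns $[g]$ into a multiple Wiener integral. By Nualart and Peccati (2005) and Peccati and Tudor (2005), such integrals are asymptotically jointly normal if the nontrivial self-contractions of their kernels vanish. These contractions have norm at most $\|g\|_*\|g\|$. Hence the elements of $K$ are asymptotically jointly normal. For polynomial elements all moments converge, so the Gaussian $L^2$ space embeds isometrically in $\cH$, preserving joint laws.

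To see that the embedding is onto, let $[g]\in\cH_d\setminus K_d$. For some $0<r<d$ and some unit tensors $h_0$, the $r$-tensor $h_1$ obtained by contracting $g$ with $h_0$ has nonvanishing norm. Contract $g$ with $h_1$ to obtain $h_2$, so that $\|h_2\|\ge\|h_1\|^2$. Both $[h_1]$ and $[h_2]$ lie in $\cH$, since their influences and approximation errors are dominated by those of $g$. Also
$$\langle[g],[h_1]\diamond[h_2]\rangle=d!\lim\|h_2\|^2>0 .$$
Thus an element of $\cH_d$ orthogonal to all nontrivial $\diamond$-products lies in $K_d$. By induction, $\cH_d$ is the closed span of the products $\phi_1\diamond\cdots\diamond\phi_r$, with polynomial $\phi_j\in K_{d_j}$ of total order $\sum d_j=d$.

Such a product differs from the monomial $\phi_1\cdots\phi_r$ by an element of Hoeffding order less than $d$. A second induction shows that $\bigoplus_{j\le d}\cH_j$ is the closed span of the monomials of total order at most $d$. This proves (i). It also shows that $\phi_1\diamond\cdots\diamond\phi_r$ is the part of $\phi_1\cdots\phi_r$ orthogonal to monomials of lower total order. As the $K_d$ are mutually orthogonal, this part is the Gaussian Wick product.

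A site map acts by the same contraction on each argument of a kernel. It preserves the conditions defining $\cH$ and $K$, and commutes with $\diamond$. This proves (ii). $\square$

\medskip
\noindent{\bf Proof of Theorem \ref{clt}.}

By Lemma \ref{stab}, $R\in\cH$, and we may take $S\in K$. Let
$$\cN=\{F\in\cH:\Pi F=F\},\qquad m=S-R .$$
Then $m\in\cN$ and $R\perp\cN$. The closed subspace $\cN$ contains the constants and is closed under absolute values. Hence $\cN=L^2(\mathcal F)$ for a sub-$\sigma$-field $\mathcal F$ of the Gaussian space.

The operator $Q_t$ preserves degrees, and tends to the identity on polynomial elements as $t\to0$. By Lemma \ref{gauss}, it is the second quantization of a strongly continuous semigroup $e^{-tG}$ on $K$, with $\|e^{-tG}\|\le\lambda_t<1$. By (\ref{key}), $Q_t\cN\subset\cN$. Let $D$ denote the Malliavin derivative, and $\partial_h$ its component in the direction $h\in K$.

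\smallskip
\emph{Step 1: $\cN$ is closed under differentiation.} Fix $t>0$. The embeddings of functions of $\xi$, $\xi'$ or $\tilde\xi$ into functions of the pairs are site maps. So are the three conditional expectations. Only conditioning on $\tilde\xi$ needs comment. For a one-site polynomial $g$, the function $\sqrt{f_\eta}\,E\{g(\xi,\xi')\mid\tilde\xi=\cdot\}$ is continuous in $\eta$ in $L^2(\R)$, by truncation and continuity in total variation. Dini's theorem then gives the uniform approximation.

Let $\zeta=\zeta(\xi')$ belong to the space $K$ of the array $\xi'$, and put $h=E(\zeta\mid\tilde\xi)\in K$. These $h$ are dense in $K$. Indeed, by the last part of (B), the functions $E\{r(\xi_i')\mid\tilde\xi_i\}$, with $r$ polynomial, are dense in $L^2(f_\eta)$. Fix $N$ and $\delta>0$. By the continuity above and compactness of $\Omega$, there are linear maps $r_\eta$, of uniformly bounded norm, from centered polynomials of degree at most $N$ to centered polynomials of bounded degree, with
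$$\|E\{(r_\eta g)(\xi_i')\mid\tilde\xi_i\}-g\|\le\delta\|g\| .$$
Apply these maps to each argument of the kernels of a polynomial $\phi\in K$ of degree $N$. This gives a $\zeta$ with $\|h-\phi\|\le\{(1+\delta)^N-1\}\|\phi\|$.

Since $\zeta$ is independent of $\xi$, the product $F(\xi)\zeta(\xi')$ is a Wick product in the space of pairs. Lemma \ref{gauss}(ii) gives the first of the identities
\begin{equation}\label{ladder}
E\{F(\xi)\zeta\mid\tilde\xi\}=h\diamond Q_t^*F,\qquad E\{F(\tilde\xi)\zeta\mid\xi\}=Q_t\partial_hF .
\end{equation}
The two left sides are bounded and mutually adjoint operators. Both preserve $\cH$, as is seen on polynomial elements. So the second identity follows from the first.

By (\ref{key}), the second operator preserves $\cN$. Using the density of the $h$, and then letting $t\to0$, we obtain
\begin{equation}\label{der}
F\in\cN,\ DF\in L^2\quad\Longrightarrow\quad DF\text{ is $\mathcal F$-measurable}.
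\end{equation}

\smallskip
\emph{Step 2: smoothing.} Fix $s>0$, and put $\psi=Q_sm$ and $V=GD\psi$. The Wiener chaos components of $\psi$ decay geometrically. So do those of $V$, because
$$\|GDQ_sm_d\|\le\lambda_s^{d-1}\|Ge^{-sG}Dm_d\|$$
for the $d$th component $m_d$ of $m$. To bound the last norm under (C1), note that the Lipschitz condition gives
$$\|Q_{s+t}-Q_s\|\le C_s\,t\,\sup_d d\lambda_s^{d-1}.$$
Hence $Ge^{-sG}$ is bounded and the last norm is $O(\sqrt d)$. Under (C2) it is bounded by Lemma \ref{gam}.

Geometric decay implies that the Cameron--Martin translate
$$\psi_h=\psi(\cdot+h)=\sum_r\partial_h^r\psi/r!$$
converges in $L^2$ for each $h\in K$. The same holds for $V_h=V(\cdot+h)=GD\psi_h$. By (\ref{der}), $\psi_h\in\cN$ and $V_h$ is $\mathcal F$-measurable.

\smallskip
\emph{Step 3: $R$ belongs to $K$.} Let $\Phi=Q_u^*\Phi_0$ and $F=Q_{u'}F_0$, where $u,u'>0$, $\Phi_0\perp\cN$ and $F_0\in\cN$, with $\Phi_0$ and $F_0$ bounded. Such $\Phi$ are dense in $\cN^\perp$, and such $F$ are dense in $\cN$. They are bounded. By Mehler's formula and Lemma \ref{stab}(iii), their derivatives are bounded too.

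For all $t$ we have $E(\Phi F\,Q_t\psi_h)=0$. Differentiating the chaos expansion at $t=0$ gives
$$E\{F\langle D\Phi,V_h\rangle\}+E\{\Phi\langle DF,V_h\rangle\}=0 .$$
The second term vanishes, since $\langle DF,V_h\rangle\in\cN$ by (\ref{der}). With $\Psi=E(D\Phi\mid\mathcal F)$, we conclude that
$$\langle\Psi(x),V(x+h)\rangle=0\quad\text{almost surely, for each }h\in K .$$
Here $x=(x_1,x_2,\dots)$ lists independent standard normal coordinates on which $\Psi$ and $V$ depend. Let $y$ be an independent copy of $x$. By Fubini's theorem, for every $j$,
$$\langle\Psi(x),V(y_1,\dots,y_j,x_{j+1},\dots)\rangle=0\quad\text{almost surely}.$$
As $j\to\infty$, the second factor tends to $V(y)$ in $L^2$. Averaging over $x$ yields $\langle ED\Phi,V\rangle=0$ almost surely.

Let $g$ be a bounded random variable, and regard $\phi=E(gV)\in K$ as a Gaussian variable. Then $E(\Phi\phi)=\langle ED\Phi,\phi\rangle=0$ for all $\Phi$ as above, so $\phi\in K_0:=K\cap\cN$. Therefore $V$ takes its values in $K_0$. Since $K_0$ is invariant under $e^{-tG}$, so does
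$$D\psi=\int_0^\infty e^{-tG}V\,dt .$$
Thus $\psi$ is $\sigma(K_0)$-measurable. Letting $s\to0$ shows the same for $m$. Now $S-m$ is orthogonal to $\cN\supset L^2(\sigma(K_0))$, so $m=E\{S\mid\sigma(K_0)\}$. This lies in $K_0$, because $S\in K$. Hence $R\in K$.

\smallskip
\emph{Step 4: independence from $\cG$.} Suppose $F$ lies in a fixed Wiener chaos and $\Pi F=0$. By (\ref{key}), $F(\xi)\zeta$ is orthogonal to every $\cG$-measurable function evaluated at $\tilde\xi$. The first identity in (\ref{ladder}) gives $\Pi(h\diamond Q_t^*F)=0$. By density and by letting $t\to0$, we get $\Pi(h\diamond F)=0$ for all $h\in K$.

Start from $F=R$ and take $h=R$ repeatedly. This shows that $\Pi$ annihilates every Hermite polynomial in $R$ of positive degree. Consequently $\|\Pi\chi(R_n)-E\chi\{N(0,1)\}\|\to0$ for every bounded Lipschitz function $\chi$. $\square$

\medskip
\noindent{\bf Proofs of Theorems \ref{lan}, \ref{wilks} and \ref{cov}.}

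Let $\bar v$ be the projection of a vector $v$ on $\cV$. By (\ref{ibp}) with $e=\bar v$, the norm $\|v^T\xi-\Pi v^T\xi\|$ is comparable to $|\bar v|$. This gives the bounds on $I_n$.

Let $R_{-i}$ be the analogue of $R_n$ without observation $i$. In Model C, $R_{-i}=S_n-E(S_n\mid\cG,Y_i)$, so $\Var(R_n-R_{-i})=I_n-I_{n,-i}$. In Model L, $R_n=R_{-i}-\Pi R_{-i}$, so $\Var(R_n-R_{-i})=I_{n,-i}^{-1}-I_n^{-1}$. Since $R_{-i}$ does not involve $\xi_i$, Condition (D) gives $\max_i\Inf_i(u^T\Delta_n)\to0$ for each unit vector $u$. Theorem \ref{clt} and the Cram\'er--Wold device give the conditional limit of $\Delta_n$.

For $R=u^T\Delta_n$, take $S$ from Lemma \ref{stab}(i). Its coefficients satisfy $|v|\le C$ and $\max_i|v_i|\to0$. Hence, for every real $t$,
\begin{equation}\label{mgf}
Ee^{tR}\le(Ee^{2tS}Ee^{-2tS})^{1/2}=O(1).
\end{equation}

In Model C,
$$\ell_n(\theta_0+I_n^{-1/2}t)-\ell_n(\theta_0)=t^T\Delta_n-\log E(e^{t^T\Delta_n}\mid\cG).$$
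By (\ref{mgf}), the logarithm and its first two derivatives converge in probability to $|t|^2/2$ and its derivatives, uniformly on compact sets. All the assertions follow from this and the concavity of $\ell_n$.

In Model L, let $g_n$ be the conditional density of $\Delta_n$ given $\cG$. A change of variables shows that $\exp\ell_n(\theta_0+I_n^{-1/2}t)$ is proportional to $g_n(\Delta_n-t)$. It is continuous in $t$, because (A) makes $f$ continuous with exponential decay.

For a unit vector $u$, put $e=\tilde\W_1I_n^{-1/2}u$. Then $e\in\cV$ and $|e|\le C$. Translating $\xi$ by $e$ translates $\Delta_n$ by $u$, so
$$-u^T\nabla\log g_n(\Delta_n)=E(e^T\rho\mid\Delta_n,\cG).$$
For $r>l$, Rosenthal's inequality gives $E\int|\nabla g_n^{1/r}|^r\le C$. By Morrey's inequality, $g_n$ has H\"older norm $O_P(1)$. Together with weak convergence, this shows that $g_n$ converges in probability to the standard normal density, uniformly on $\R^l$. Theorems \ref{lan} and \ref{wilks} follow. Finally, $I_n^{1/2}\hat\Sigma_nI_n^{1/2}=\Var(\Delta_n\mid\cG)\pcv\Id$ by (\ref{mgf}). $\square$

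\medskip
\noindent{\bf Proof of Theorem \ref{eff}.}

In Model C we use the conditional information bound; compare Godambe (1976). Let $\tilde\theta$ be unbiased with finite variance. Completeness of $\W_2^TY$ gives $\Pi\tilde\theta=\theta_0$. Differentiating $E\tilde\theta=\theta$ then gives $E\{(\tilde\theta-\theta_0)R_n^T\}=\Id$, and the Cauchy--Schwarz inequality gives the bound.

In Model L, the minimax risk under the translation group equals the best equivariant risk (Kiefer, 1957). This is $E\inf_a\int L(x-a)g_n(x)\,dx$. It converges to $EL\{N(0,\Id)\}$ by Scheff\'e's lemma and Anderson's inequality. Theorem \ref{lan} holds along every parameter sequence, so $\hat\theta_n$ attains the limit. $\square$

\medskip
The next lemma says that a normalized residual is sensitive to only a few directions. It assumes nothing about influences.

\begin{lemma}\label{dir}
Assume (A)--(C). To each normalized residual $R$ one can assign a positive semidefinite matrix $M$, of trace at most 1, with the following property. Along any sequence of residuals and deterministic vectors $a$ with
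\begin{equation}\label{small}
|a|=O(1),\qquad\max_j|a_j|\to0,\qquad a^TMa\to0,
\end{equation}
we have (i) $R(\xi+a)-R(\xi)\pcv0$, and (ii) in Model L, $E|\Pi(Re^{\ii a^T\xi})|\to0$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{dir}.} Put $P=\pi_NR$. Let $e_{j1},e_{j2},\dots$ be the nonconstant orthonormal polynomials in $\xi_j$, and set $P_{js}=E\{Pe_{js}(\xi_j)\mid\xi_k,\ k\ne j\}$. The matrix with entries
$$(M_N)_{jk}=E(\partial_jP\,\partial_kP)+\sum_{s\le N}E(P_{js}P_{ks})$$
is positive semidefinite, with trace at most a constant $C_N$. Take $M=\sum_{N\ge1}2^{-N}M_N/C_N$.

(i) We have $\|a^T\nabla P\|\to0$. On polynomials of degree $N$, the operator $a^T\nabla$ has norm at most $C_N'|a|$. Taylor's formula gives $P(\xi+a)-P(\xi)\to0$ in $L^2$. By (A), the location families are uniformly differentiable in quadratic mean. Under (\ref{small}), the law of $\xi+a$ is therefore contiguous to that of $\xi$. Lemma \ref{stab}(iv) lets us replace $P$ by $R$.

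(ii) Fix $t,\epsilon>0$. By (B), choose a bounded function $r$ such that $\bar r(\tilde\xi_j)=E\{r(\xi_j')\mid\tilde\xi_j\}$ satisfies $\Var\{\bar r(\tilde\xi_j)-\tilde\xi_j\}\le\epsilon^2$. Let $\zeta=\exp\{\ii\sum_ja_jr(\xi_j')\}$. By (\ref{key}), $\Pi$ annihilates the function $E\{R(\xi)\zeta\mid\tilde\xi\}$. With $P$ in place of $R$, this function equals
$$\Big(\prod_jz_j\Big)\Big(\bigotimes_jL_j\Big)P,$$
where
$$z_j=E(e^{\ii a_jr(\xi_j')}\mid\tilde\xi_j),\qquad L_jg=z_j^{-1}E\{g(\xi_j)e^{\ii a_jr(\xi_j')}\mid\tilde\xi_j\}.$$
Expand $\log z_j$ to second order and use the law of large numbers. This gives $\prod_jz_j=\tau\exp\{\ii\sum_ja_j\bar r(\tilde\xi_j)\}+o_P(1)$. Here $\tau$ is deterministic and bounded below by some $\tau_0>0$ not depending on $N$.

We claim that $(\bigotimes_jL_j)P-Q_t^*P\to0$ in $L^2$. We have $L_j1=1$ and $L_j=Q_t^*+a_jL'+O(a_j^2)$ for a fixed bounded operator $L'$. Let $b_jg=E(L_jg)-Eg$, acting on coordinate $j$, and put $L_j^0=L_j-b_j$. Then $b_j^2=0$ and $L_j=L_j^0(1+b_j)$, so
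$$\bigotimes_jL_j=\Big(\bigotimes_jL_j^0\Big)\exp\Big(\sum_jb_j\Big).$$
The operator $\sum_jb_j$ contracts one argument of each Hoeffding kernel. On polynomials of degree $N$, its norm is at most $(N\sum_j\|b_j\|^2)^{1/2}=O(1)$. Moreover
$$\Big\|\sum_jb_jP\Big\|\le C\sum_{s\le N}\Big\|\sum_ja_jP_{js}\Big\|+C\Big(N\sum_ja_j^4\Big)^{1/2}\to0 .$$
Thus $\exp(\sum_jb_j)P-P\to0$. The $L_j^0$ preserve constants and expectations, so $\bigotimes_jL_j^0$ differs from $Q_t^*$ by $O(\max_j|a_j|)$ on polynomials of degree $N$. The claim follows.

Combining these estimates with Lemma \ref{stab}(ii), we obtain
$$\limsup E|\Pi(Re^{\ii a^T\xi})|\le(2t)^{1/2}+C\epsilon+(1+\tau_0^{-1})\sup\|R-\pi_NR\| .$$
Let $N\to\infty$, and then $\epsilon,t\to0$. $\square$

\medskip
\noindent{\bf Proof of Theorem \ref{design}.}

Let $\W_{-i}$ be the design without its row $w_i$, and put $a^{(i)}=\W_{-i}(\W_{-i}^T\W_{-i})^{-1}w_i$. The $l$ coordinates of the vector $\Delta$ computed from the reduced data are normalized residuals. Let $M^{(i)}$ be the average of their matrices from Lemma \ref{dir}. We first show that (D) holds whenever $a^{(i)}$ and $M^{(i)}$ satisfy (\ref{small}) uniformly in $i$. Fix a sequence $i=i_n$, write $a=a^{(i)}$, and let $R'$ be one of these coordinates.

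In Model C, $Y^*=Y_{-i}+aY_i$ satisfies $\W_{-i}^TY^*=\W^TY$. Hence $R'(Y^*)$ differs from the corresponding coordinate of $I_{n,-i}^{-1/2}S_n$ by a $\cG$-measurable variable. The same is true of $S^*=S'(Y^*)$, where $S'$ is given by Lemma \ref{stab}(i) for $R'$. Since $Y_i$ is tight and independent of $Y_{-i}$, Lemma \ref{dir}(i) shows that the $\cG$-measurable variable $S^*-R'(Y^*)$ equals $S^*-R'(Y_{-i})+o_P(1)$. Both $S^*$ and $R'(Y_{-i})$ have bounded fourth moments. Truncating this predictor of $S^*$ at a large constant gives
$$\limsup\|S^*-\Pi S^*\|\le1 .$$
So the matrix $I_{n,-i}^{-1/2}I_nI_{n,-i}^{-1/2}\succeq\Id$ has diagonal entries tending to 1. This proves (D).

In Model L, $\cG$ is generated by the reduced $\sigma$-field $\cG'$ and $\xi_i-a^T\xi_{-i}$. Put $\Lambda=a^T(\xi_{-i}-E\xi_{-i})$, which has bounded variance. Then
$$E|\Pi R'|=\int E\big|E\{R'f(y+\Lambda)\mid\cG'\}\big|\,dy .$$
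For fixed $y$, the integrand tends to zero by Lemma \ref{dir}(ii) and trigonometric approximation of the bounded continuous function $f$. The integrand is bounded, and the integral over $|y|>y_0$ is at most $P(|\xi_i-\Lambda|>y_0)^{1/2}$. So $\Pi R'\to0$ in $L^1$, and in $L^2$ by the bounded fourth moments. Since $R_n=R_{-i}-\Pi R_{-i}$, this proves (D).

For (a), $|a^{(i)}|^2=h_i/(1-h_i)$, where $h_i$ is the $i$th leverage. So (\ref{small}) is immediate.

For (b), replace $\alpha$ by its value at the midpoint of each cell. Given the design, this changes the law of $Y$ by $O(nJ_n^{-2s})=o(1)$ in squared Hellinger distance. We may therefore assume that the piecewise constant model is true.

Let $M$ be positive semidefinite, of trace at most 1, and determined by $\W_{-i}$. When $\lambda_{\min}(\W_{-i}^T\W_{-i})\ge n/C$, we can write $a^{(i)T}Ma^{(i)}=w_i^TM'w_i$. Here $M'$ is positive semidefinite, independent of $w_i$, and of trace at most $C/n$. By (E) and Jensen's inequality,
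$$E\big[\exp\{Z_i^TM''Z_i/(C\operatorname{tr}M'')\}\mid\W_{-i}\big]\le2$$
for the $Z$-block $M''$ of $M'$. Hence, outside an event of probability $O(n^{-3})$,
$$a^{(i)T}Ma^{(i)}\le C(\log n+J_n)/n .$$
Apply this to $M^{(i)}$ and to each coordinate projection, and take a union bound. Also, a net argument gives $\max_i|Z_i|^2=O_P(n)$, since $p_n\le n$. So $\max_i|a^{(i)}|=O_P(1)$. Thus (\ref{small}), and with it (D), holds in probability over the design.

By (E), (F) and the bounds on $I_n$, the eigenvalues of $I_n$ are of exact order $n$ in probability. Applying Theorems \ref{lan}, \ref{wilks} and \ref{cov} conditionally on the design completes the proof. $\square$

\medskip
\noindent{\bf Proof of Proposition \ref{bin}.}

Let $N_j$ be the group totals. Conditioning fixes their differences, so the conditional likelihood is $(\sum_kc_ke^{r\theta k})^{-1}$, where
$$c_k=\prod_j\binom r{N_j+k}\Big/\binom r{N_j}.$$
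Put $x_j=N_j-r/2$ and $Z_r=2\sum_jx_j/r$, so that $Z_r\dcv Z$. For fixed $k$, the logarithm of the $j$th factor is $-(4kx_j+2k^2)/(r+1)+O\{(1+|x_j|^3)/r^3\}$. Hence $\log c_k=-2k^2-2kZ_r+o_P(1)$.

The sequence $c_k$ is log-concave, so this approximation may be used in the sum, locally uniformly in $t=r\theta$. The convex function $\sum_ke^{-2k^2+k(t-2Z)}$ has minimum $\vartheta(0)$. Its value at $t=0$ is $e^{Z^2/2}\vartheta(Z/2)$. This gives the limit. By Poisson summation, $\vartheta(x)<\vartheta(0)$ unless $x$ is an integer. $\square$

\vspace{12pt}
\centerline{\large\bf APPENDIX: PROOFS OF LEMMAS \ref{gam} AND \ref{fam}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\begin{lemma}\label{gam}
For gamma variables of unit scale and shape $k>2$, parts (iii) and (iv) of Lemma \ref{stab} hold. In the proof of Theorem \ref{clt}, $Ge^{-sG}Dm\in L^2$ for every $s>0$.
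\end{lemma}

\noindent\emph{Proof of Lemma \ref{gam}.} Write a gamma variable of shape $k$ as $\xi^{(1)}+\xi^{(2)}$, with independent summands of shapes $j$ and $k-j$. The operator $g\mapsto E\{g(\xi^{(1)})\mid\xi^{(1)}+\xi^{(2)}\}$ and its adjoint preserve degrees of polynomials. Comparing leading coefficients shows that its singular values are
\begin{equation}\label{lag}
\Big\{\frac{j(j+1)\cdots(j+d-1)}{k(k+1)\cdots(k+d-1)}\Big\}^{1/2},\qquad d=0,1,\dots .
\end{equation}
Laplace transforms show that $\xi'/c$ is gamma with a negative binomial random shape $\nu$. Conditioning on $\nu$ and using (\ref{lag}) gives $\lambda_t^2\le E\{k/(k+\nu)\}<1$. This is (iii).

\smallskip
\emph{Polynomial approximation.} Fix $\cV$ and $S=v^T\xi$. Let $R^{(k)}=S-\Pi S$ for shape $k$, and $I(k)=\|R^{(k)}\|^2$. Put $H=\operatorname{diag}\{(k-1)/\xi_i^2\}$. For $\cV$-valued fields $F$ on the open orthant, define
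$$\mathcal E_k(F)=E(F^THF+|\nabla_{\cV}F|^2),$$
where $\nabla_\cV F$ is the matrix of weak derivatives along $\cV$. We claim that
\begin{equation}\label{var}
I(k)=\max_F\,(Ev^TF)^2/\mathcal E_k(F).
\end{equation}

For smooth $F$ of compact support, put $\delta F=\rho^TF-\operatorname{div}F$. Integration by parts gives $\Pi\delta F=0$, $E(R^{(k)}\delta F)=Ev^TF$, and
$$E(\delta F)^2=E[F^THF+\operatorname{tr}\{(\nabla_\cV F)^2\}]\le\mathcal E_k(F).$$
So the ratio is at most $I(k)$. This extends to every $F$ of finite energy by truncating $|F|$, cutting off near zero and infinity, and mollifying. The cutoff error vanishes because $E\xi_i^{-2}<\infty$.

For equality, replace the potential $x-(k-1)\log x$ by a smooth potential on $\R$ that agrees with it on $[\epsilon,1/\epsilon]$. Choose its second derivative bounded, bounded away from zero, and at least $c_0/(1+x^2)$, with $c_0$ independent of $\epsilon$. The laws converge in total variation with bounded moments, so the residual variances $I_\epsilon$ tend to $I(k)$. On each translate of $\cV$, the formula of Helffer and Sj\"ostrand (1994) gives a gradient field $F_\epsilon$ with $\delta F_\epsilon=S-\Pi S$. Its energy and $Ev^TF_\epsilon$ both equal $I_\epsilon$.

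Let $F$ be a local weak limit of these fields. Lower semicontinuity gives $\mathcal E_k(F)\le I(k)$. For any event $A$,
$$(E|v^TF_\epsilon|1_A)^2\le c_0^{-1}I_\epsilon\,E\Big\{1_A\sum_iv_i^2(1+\xi_i^2)\Big\}.$$
Hence no mass is lost in the limit, and $Ev^TF=I(k)$. This proves (\ref{var}).

Now let $2<j<k$, and use $E\{F(\xi^{(1)}+\xi^{(2)})\mid\xi^{(1)}\}$ as a trial field for shape $j$. The beta distribution gives
$$E\{(j-1)(\xi_i^{(1)})^{-2}\mid\xi_i\}=\frac{k-2}{j-2}\,H_{ii}.$$
By Jensen's inequality and (\ref{var}), $I(j)\ge I(k)(j-2)/(k-2)$. As in Lemma \ref{stab}(ii), $R^{(k)}(\xi)-R^{(j)}(\xi^{(1)})$ is orthogonal to $R^{(j)}(\xi^{(1)})$. So, when $I(k)=1$,
$$\|R^{(k)}-E\{R^{(j)}(\xi^{(1)})\mid\xi\}\|^2\le1-I(j)\le(k-j)/(k-2).$$
By (\ref{lag}), this conditional expectation is a tensor power of a compact operator, of norm less than 1 on centered functions. The proof of Lemma \ref{stab}(iv) now applies, with $j$ close to $k$.

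\smallskip
\emph{Derivative bound.} Differentiation under the integral gives $\partial_iR=\operatorname{Cov}(S,\rho_i\mid\cG)$. The Brascamp--Lieb (1976) inequality bounds the variance of $g$ under a density $e^{-\phi}$, with $\phi$ strictly convex, by $E\{\nabla g^T(\nabla^2\phi)^{-1}\nabla g\}$. It gives $\Var(u^T\rho\mid\cG)\le u^T(\Pi H)u$ for all $u$. Hence
$$\sum_i(\partial_iR)^2/\Pi H_{ii}\le\Pi R^2 .$$

Given $\cG$, either $\xi_i$ is constant or, by Pr\'ekopa's theorem, it has a density $x^{k-1}g(x)$ with $g$ log-concave. For such $g$, the function $r\mapsto\Gamma(r)^{-1}\int_0^\infty x^{r-1}g(x)\,dx$ is log-concave on $r>0$ (Borell, 1973). Thus $\Pi\xi_i^2\cdot\Pi\xi_i^{-2}\le\Gamma(k+2)\Gamma(k-2)/\Gamma(k)^2$. Together with Lemma \ref{stab}(i), this gives
\begin{equation}\label{grad}
\sum_iE\{\xi_i^2(\partial_im)^2\}\le C .
\end{equation}

Let $\mathcal L$ be the self-adjoint operator of the form in (\ref{grad}). In one coordinate, the generator of $Q_t$ is
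$$g\mapsto-xg'(x)+k\int_0^\infty\{g(x+u)-g(x)\}e^{-u}du .$$
The integral term is bounded on $L^2(f)$, since $\{f(x)/f(x+u)\}^{1/2}\le e^{u/2}$. The Poincar\'e inequality for the log-concave variable $\log\xi_i$ then gives $\|(Q_t-1)g\|\le Ct\|xg'\|$. On a Hoeffding component of order $d$, summing over coordinates costs a factor $\sqrt d$, which is absorbed by $\lambda_s^d$. Therefore
\begin{equation}\label{lip}
\|Q_s(Q_t-1)F\|\le C_s\,t\,\|\mathcal L^{1/2}F\| .
\end{equation}

The operators $e^{-u\mathcal L}$ are site maps, and are strongly continuous on $\cH$. By Lemma \ref{gauss}, they are the second quantizations of a self-adjoint semigroup $e^{-u\mathcal L_K}$ on $K$. By (\ref{grad}), $\langle m,(1-e^{-u\mathcal L})m\rangle\le Cu$. This means that $\mathcal L_K^{1/2}Dm\in L^2$.

Finally, apply (\ref{lip}) to $F=e^{-u\mathcal L}\phi$ with $\phi\in K$, using $\|\mathcal L^{1/2}F\|^2\le u^{-1}\langle\phi,(1-e^{-u\mathcal L})\phi\rangle$. Take the limit in $n$, then $u\to0$, then $t\to0$. This yields $\|Ge^{-sG}\phi\|\le C_s\|\mathcal L_K^{1/2}\phi\|$, and the last assertion follows. $\square$

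\begin{lemma}\label{fam}
Conditions (A)--(C) hold in Model C for gamma laws of shape $k>2$ and for inverse Gaussian laws. They hold in Model L for affine images of log-gamma laws. They also hold in Model L for every infinitely divisible law without Gaussian part that has the following two properties:

(i) its L\'evy density $\nu$ is such that $|u|^{1+\delta}\nu(u)$ is nonincreasing in $|u|$ on each half-line, for some $\delta>0$;

(ii) $-\log f(x)\sim a_\pm|x|$ as $x\to\pm\infty$, with $0<a_\pm<\infty$.
\end{lemma}

The logistic and hyperbolic secant laws satisfy (i) and (ii) with $\delta=1$. The normal inverse Gaussian laws satisfy them with $\delta=1/2$.

\medskip
\noindent\emph{Proof of Lemma \ref{fam}.} In each case there is no Gaussian part, and $|u|\nu(u)$ is nonincreasing in $|u|$ on each half-line. So the laws are self-decomposable. If $\varphi(s)=Ee^{s\xi}$, then $\xi'$ has transform $\varphi_c(s)=\varphi(s)/\varphi(cs)$ and L\'evy density $\nu(u)-\nu(u/c)/c$. Condition (A) is immediate for the three explicit families. For gamma laws, continuity in $\eta$ follows by scaling. We verify (C1) in the other cases, writing $y=cx+u$. All bounds are locally uniform in $c$.

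\smallskip
\emph{Laws satisfying (i) and (ii).} The L\'evy density of $\xi'$ is at least $(1-c^\delta)\nu$. Hence, on each vertical line in the strip $-a_-<\Re s<a_+$, the functions $\varphi$, $\varphi_c$ and $\partial_c\varphi_c$ decay faster than any power. Put $\phi(x)=a_+x^++a_-x^-$. By Fourier inversion, $|f'|$, $f_c$ and $|\partial_cf_c|$ are $O(e^{-(1-\epsilon)\phi})$ for every $\epsilon>0$. Self-decomposable densities are unimodal, so (ii) gives $1/f=O(e^{(1+\epsilon)\phi})$. This proves (A). Since $\phi(y)\le c\phi(x)+\phi(u)$, it also shows that $\kappa_c$ and $\partial_c\kappa_c$ lie in $L^2$.

\smallskip
\emph{Log-gamma laws.} Here $\varphi(s)=\Gamma(k+s)/\Gamma(k)$ and $1/f(y)=\Gamma(k)\sum_{j\ge0}e^{(j-k)y}/j!$. Plancherel's formula gives
$$\|\kappa_c\|^2=\frac{\Gamma(k)}{2\pi}\sum_{j\ge0}\frac{\varphi\{c(j-k)\}}{j!}\int\big|\varphi_c\{(j-k)/2+\ii t\}\big|^2dt .$$
By Stirling's formula,
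$$\log|\varphi_c(s)|=\Re\{(1-c)(s\log s-s)-cs\log c\}+O\{\log(2+|s|)\}.$$
The quantity $\Re(s\log s)$ decreases in $|\Im s|$ at rate $|\arg s|$. Hence the $j$th term is at most $(2+j)^{O(1)}2^{-(1-c)j}$. Differentiation in $c$ adds only a polynomial factor.

\smallskip
\emph{Inverse Gaussian laws.} Here $f_\eta(y)\propto y^{-3/2}e^{-ay-b/y}$, with $a=-\eta$. Put $b'=(1-\sqrt c)^2b$. For $\Re s<a$,
$$\varphi_c(s)=\exp[-2\sqrt b\{(a-s)^{1/2}-(a-cs)^{1/2}\}]=\exp[-2\{b'(a-s)\}^{1/2}+O(1)].$$
Invert along the line $\Re(a-s)=\epsilon+b'/u^2$, with $\epsilon$ arbitrarily small. This shows that $f_{\eta,c}(u)$ and its $c$-derivative are $O[\exp\{-(1-\epsilon)(au+b'/u)\}]$ for every $\epsilon>0$. By the Cauchy--Schwarz inequality, $b/y\le(1-\epsilon')b/x+3b'/(2u)$ for some $\epsilon'>0$. Hence $\kappa_{\eta,c}$ and $\partial_c\kappa_{\eta,c}$ are bounded by
$$C\exp\{-(x+u+1/x+1/u)/C\},$$
uniformly in $\eta$. Continuity in $\eta$ follows by dominated convergence.

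\smallskip
\emph{Last part of (B).} Let $\mathbb S=(0,\infty)$ for the gamma and inverse Gaussian laws, and $\mathbb S=\R$ otherwise. The law of $\xi'$ dominates Lebesgue measure on $\mathbb S$. For the gamma law this is clear from the mixture representation above. In the other cases it holds because an infinitely divisible density is positive almost everywhere on its support (Hudson and Tucker, 1975).

Suppose $E\{g(\tilde\xi)\mid\xi'\}=0$. Then $Eg(c\xi+u)=0$ for almost every $u\in\mathbb S$. So $Eg(\tilde\xi+u)=0$ for $u=0$, and for almost every $u\in\mathbb S$ at which the expectation exists. Represent $\tilde\xi$ by its Poisson process of jumps. By Last and Penrose (2011), a square-integrable Poisson functional is determined by the expectations of its iterated add-one differences, which exist almost everywhere. For $g(\tilde\xi)$, these are alternating sums of terms $Eg(\tilde\xi+u)$, where $u$ is a sum of jumps. They all vanish, and so $g=0$. $\square$

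\end{document}
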